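\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\newcommand{\restate}[2]{\par\medskip\noindent\textbf{#1.} #2\par\medskip}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\El}{\exists^{\geq\lambda}}
\newcommand{\LL}{\mathcal L^2(\exists^{\geq\lambda})}
\newcommand{\sln}{\mathcal L^{\mathrm{s},n}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\HOD}{\mathrm{HOD}}

\begin{document}
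\title{Classical compactness beyond choice and HOD}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show in ZF that there is a rank-Berkeley cardinal if and only if, for some infinite cardinals $\mu<\lambda$, second-order logic with the quantifier ``there are at least $\lambda$ many'' is $[\mu,\mu]$-compact. In ZFC and for $\lambda=\beth_\lambda$, the same property characterises exacting cardinals when restricted to theories of size $\lambda$, and ultraexacting cardinals when restricted to ordinal definable subsets of $H_{\lambda^+}$. Logics with one Lindstr\"om quantifier characterise Berkeley, regular Berkeley, and club Berkeley cardinals. These results remove the restrictions on models from recent theorems of Osinski, strengthen their conclusions, and answer two of his three questions. The principle in the remaining question is shown to refute choice.
\end{abstract}
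\maketitle
\tableofcontents

\section{Introduction}
\noindent A logic is \emph{$[\nu,\kappa]$-compact}, in the sense of Makowsky and Shelah \cite{MS}, if a union $T\cup S$ of theories with $|S|=\nu$ has a model whenever $T\cup S_0$ has one for each $S_0\subseteq S$ of size less than $\kappa$. In this article we show that this classical property, applied to classical logics, characterises large cardinals which contradict the axiom of choice or the axiom $V=\HOD$. We first describe the earlier work that we improve. The results are stated in Section~\ref{sec:overview}.

\subsection{Compactness and choiceless large cardinals}
Magidor \cite{Mag} connected the compactness of second-order logic $\cL^2$ with extendible cardinals. Makowsky \cite{Mak} proved that Vop\v{e}nka's Principle is equivalent to the existence of a compactness cardinal for each logic. Characterisations of stronger axioms have therefore used modified notions of compactness. Boney \cite{Bon} reached the huge cardinals by requiring models to omit types. Osinski \cite{Osi} reached the rank-Berkeley, Berkeley, and club Berkeley cardinals by prescribing the \emph{rank type} of the models (the ranks of the universe and of a predicate) or their \emph{relation type} (the isomorphism type of a binary relation). For example, he proved that $\lambda$ is $0$-proto rank-Berkeley exactly if for each $\zeta>\lambda$ there is $\mu<\lambda$ such that $\cL^2$ is $[\mu,\mu]$-compact for models of rank type $(\zeta,\lambda)$.

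Makowsky's theorem does not say \emph{where} a logic starts to be compact. We obtain all the strength from this location. The models can then be arbitrary, and in the example above the proper class of conditions indexed by $\zeta$ is replaced by one condition on one logic.

\subsection{Compactness and exacting cardinals}
Exacting and ultraexacting cardinals are due to Aguilera, Bagaria, and L\"ucke \cite{ABL}. Both imply $V\neq\HOD$. Over ZFC, the consistency strength of the former lies between I3 and I2, while the latter are equiconsistent with I0 \cite{ABGL}. Osinski characterised exacting cardinals by compactness for rank types and theories of size $\lambda$. He asked for a compactness characterisation of ultraexacting cardinals \cite[Question 7.4]{Osi}. He also asked how strong his characterisation of Berkeley cardinals remains when restricted to theories of size $\lambda$, and whether it becomes consistent with choice \cite[Question 7.2]{Osi}.

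\subsection{Overview of the results}\label{sec:overview}
Let $\LL$ be second-order logic with the quantifier ``there are at least $\lambda$ many''. Our main result combines Theorems \ref{thm:rank}, \ref{thm:exacting}, and \ref{thm:ultra}.

\restate{Main Theorem}{For an uncountable cardinal $\lambda$, consider the statement
\[
\LL\text{ is }[\mu,\mu]\text{-compact for some infinite cardinal }\mu<\lambda.
\]
\begin{enumerate}
\item (ZF) It holds if and only if $\lambda$ is $0$-proto rank-Berkeley. The least such $\lambda$ is the least rank-Berkeley cardinal.
\item (ZFC, $\lambda=\beth_\lambda$) It holds for theories of size at most $\lambda$ if and only if $\lambda$ is exacting.
\item (ZFC, $\lambda=\beth_\lambda$) It holds for ordinal definable theories contained in $H_{\lambda^+}$ if and only if $\lambda$ is ultraexacting.
\end{enumerate}}

The compactness we derive from the large cardinals is also stronger than in \cite{Osi}. In (2), in (3), and for the least $\lambda$ in (1), a single $\kappa<\lambda$ gives $[\nu,\kappa]$-compactness for \emph{all} $\nu<\lambda$. We call this $[{<}\lambda,\kappa]$-compactness. It holds for the bounded fragments of every ordinal definable logic.

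In Section \ref{sec:Berkeley} we allow arbitrary Lindstr\"om quantifiers $Q$.

\restate{Theorems \ref{thm:Berkeley}, \ref{thm:regular}, and \ref{thm:club}}{(ZF) Let $\lambda$ be an uncountable cardinal. Let $\alpha$ range over the infinite ordinals and $\kappa$ over the infinite cardinals below $\lambda$.
\begin{enumerate}
\item $\lambda$ is Berkeley iff every $\cL_{\alpha\omega}(Q)$ is $[\kappa,\kappa]$-compact for some $\kappa$.
\item $\lambda$ is regular and Berkeley iff every $\cL_{\alpha\omega}(Q)$ is $[{<}\lambda,\kappa]$-compact for some $\kappa$.
\item $\lambda$ is club Berkeley iff for every $Q$ there is $\kappa$ such that $\cL_{\kappa\omega}(Q)$ is $[{<}\lambda,\kappa]$-compact.
\end{enumerate}}

The last condition mentions neither clubs nor regularity. The full theorems cover all logics, and so answer \cite[Question 7.3]{Osi} on sort logic positively (Corollary \ref{cor:sort}).

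In Section \ref{sec:choice} we show that the principle of \cite[Question 7.2]{Osi} refutes choice, and that it holds in an inner model without Berkeley cardinals if there is a Berkeley cardinal. We do not determine its exact consistency strength over ZF. In Section \ref{sec:top} we give a topological characterisation of the least Berkeley cardinal whose statement involves no logic.

\section{Preliminaries}
We work in ZF except in Section \ref{sec:exacting}. Cardinals are initial ordinals, and $\cP_\kappa S$ is the set of well-orderable subsets of $S$ of size less than $\kappa$. If $\theta$ is a limit ordinal and $j:V_\theta\to V_\theta$ is elementary with critical point $\kappa$, then $\kappa$ is an uncountable regular cardinal and $j\res V_\kappa=\id$.

A \emph{logic} $\cL$ assigns a set of sentences $\cL[\tau]$ to each vocabulary $\tau$ and has a satisfaction relation. Both are definable from a set parameter, which we always call $p$. If $p$ is an ordinal, $\cL$ is \emph{ordinal definable}. Statements about all logics are schemes. We call a limit ordinal $\theta$ \emph{correct} if $V_\theta$ contains the parameters at hand and $V_\theta\prec_{\Sigma_n}V$, where $n$ is large enough for the finitely many formulas used in the argument.

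\begin{definition}
Let $\kappa<\lambda$ be infinite cardinals. A logic $\cL$ is \emph{$[{<}\lambda,\kappa]$-compact} if the following holds for all $T,S\subseteq\cL[\tau]$ with $|S|<\lambda$: if $T\cup S_0$ is satisfiable for all $S_0\in\cP_\kappa S$, then $T\cup S$ is satisfiable. A triple $(\tau,T,S)$ for which this fails is a \emph{counterexample}.
\end{definition}

This implies $[\mu,\mu]$-compactness for every cardinal $\mu$ with $\kappa\leq\mu<\lambda$.

A \emph{Lindstr\"om quantifier} is given by a definable isomorphism-closed class of structures in a finite relational vocabulary. For $a\in V_\theta$, let $Q_{\theta,a}$ be given by the isomorphism class of $(V_\theta,\in,\{a\})$. The formula $\El x\,\varphi$ says that $\lambda$ injects into the set defined by $\varphi$. For an infinite ordinal $\alpha$, the subscript $\alpha\omega$ allows conjunctions and disjunctions of sequences of length less than $\alpha$.\footnote{In \cite{Osi} conjunctions are formed over well-orderable sets with no chosen enumeration. Under AC this makes no difference. The characterisations by concrete logics in Sections \ref{sec:rank} and \ref{sec:Berkeley} hold under either convention. The embeddings there are total, so $(\ast)$ below follows by induction on formulas from the fact that $j(\Psi)=j[\Psi]$ whenever $|\Psi|<\crit(j)$.} We use countably many variables. A symbol is a pair $(n,x)$, where $n\in\omega$ records its kind and arity.

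Let $\rho:\sigma\to\tau$ be an injection of vocabularies preserving kinds and arities, and let $A$ be a $\tau$-structure. Then $A^\rho$ is the $\sigma$-structure on the same universe which interprets $s$ by $\rho(s)^A$.

\begin{definition}
An \emph{$\alpha$-presentation} of $\varphi\in\cL[\tau]$ is a triple $(\sigma,\psi,\rho)$ such that $\sigma,\psi\in V_\alpha$, $\psi\in\cL[\sigma]$, $\rho:\sigma\to\tau$ is as above, and for all $\tau$-structures $A$,
\[
A\models\varphi\iff A^\rho\models\psi.
\]
The \emph{fragment} $\cL\res\alpha$ consists of the sentences with an $\alpha$-presentation.
\end{definition}

Let $\kappa\leq\lambda$ be regular. By induction, a formula whose conjunctions have length less than $\kappa$ contains fewer than $\kappa$ occurrences of symbols, and these are canonically well-ordered. After renaming its symbols, the formula lies in $V_\kappa$. So $\cL_{\kappa\omega}(Q)$ is contained in $\cL_{\lambda\omega}(Q)\res\kappa$, and likewise for second-order logic and for the sort logics $\sln$.

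The next two lemmas pass between embeddings and models. Their method goes back to Magidor \cite{Mag} and is also used throughout \cite{Osi}. For $D\subseteq V_\theta$, a map $j:D\to V_{\theta'}$ is \emph{truth preserving} (from $V_\theta$) if
\[
V_\theta\models\chi(x_1,\dots,x_m)\iff V_{\theta'}\models\chi(j(x_1),\dots,j(x_m))
\]
for all first-order $\chi$ and all $x_1,\dots,x_m\in D$.

\begin{lemma}\label{lem:transfer}
Let $\cL$ be a logic, $\theta$ correct, $D\subseteq V_\theta$, and $j:D\to V_\theta$ truth preserving. Let $\kappa$ be an infinite cardinal. Assume that $V_\alpha\cup\{p,\kappa\}\subseteq D$, $j(p)=p$, and $j\res V_\alpha=\id$. Then no counterexample $(\tau,T,S)$ to the $[{<}j(\kappa),\kappa]$-compactness of $\cL\res\alpha$ satisfies:
\begin{itemize}
\item[$(\dagger)$] $\tau$, $T$, and $S$ are elements and subsets of $D$, and each $\varphi\in T\cup S$ has an $\alpha$-presentation $(\sigma,\psi,\rho)$ with $\rho\in D$.
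\end{itemize}
In particular, if $D=V_\theta$, then $\cL\res\alpha$ is $[{<}j(\kappa),\kappa]$-compact.
\end{lemma}
\begin{proof}
Suppose that a counterexample satisfies $(\dagger)$. By correctness and preservation of truth, $j(T)\cup S'$ has a model for every $S'\in\cP_{j(\kappa)}j(S)$. The pointwise image $j[S]$ is such a set. Let $B$ be a $j(\tau)$-structure satisfying $j(T)\cup j[S]$. We claim that for $\varphi\in T\cup S$,
\[\tag{$\ast$}
B\models j(\varphi)\iff B^{j\res\tau}\models\varphi.
\]
Take a presentation $(\sigma,\psi,\rho)$ as in $(\dagger)$. Since $j$ fixes $p$, $\sigma$, and $\psi$, the triple $(\sigma,\psi,j(\rho))$ is a presentation of $j(\varphi)$. Since $j$ fixes $\sigma$ pointwise, $j(\rho)=j\circ\rho$. So both sides of $(\ast)$ say that $B^{j\circ\rho}\models\psi$. Thus $B^{j\res\tau}$ satisfies $T\cup S$, a contradiction.

Finally, if there is a counterexample, then by correctness there is one in $V_\theta$. It satisfies $(\dagger)$ for $D=V_\theta$.
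\end{proof}

For the other direction, fix a limit ordinal $\theta$, an infinite ordinal $\alpha$, infinite cardinals $\kappa\leq\nu$, and $D\subseteq V_\theta$ with $\alpha\cup(\nu+1)\subseteq D$. Take constants $d$ and $c_x$ for $x\in D$. Let $S_\nu=\{c_\xi\in d:\xi<\nu\}$, and let $T_D$ consist of:
\begin{itemize}
\item the first-order sentences true in $(V_\theta,\in,x)_{x\in D}$;
\item the sentences $\forall x\,(x\in c_\xi\to\bigvee_{\eta<\xi}x=c_\eta)$ for $\xi<\alpha$;
\item the sentence ``$d$ is a set of ordinals of order type less than $c_\kappa$''.
\end{itemize}
We also use Magidor's sentence $\Phi\in\cL^2$, whose models are the structures isomorphic to $(V_\eta,\in)$ for a limit ordinal $\eta$. It is available in ZF \cite[Fact 2.4]{Osi}.

\begin{lemma}\label{lem:test}
Define $T$ in one of the following ways.
\begin{enumerate}
\item[(a)] For an infinite cardinal $\lambda\in D$, add to $T_D$ the sentences $\Phi$ and
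\[
\El x\,(x\in c_\lambda)\wedge\forall y\in c_\lambda\,\neg\El x\,(x\in y).
\]
\item[(b)] For $D=V_\theta$ and $a\in D$, add to $T_D$ the sentence $Q_{\theta,a}\,xy,z\,(x\in y,\ z=c_a)$.
\end{enumerate}
Then $T\cup S_0$ is satisfiable for all $S_0\in\cP_\kappa S_\nu$. If $T\cup S_\nu$ is satisfiable, there are a limit ordinal $\theta'$ and a truth preserving $j:D\to V_{\theta'}$ with $j\res\alpha=\id$ and $j(\kappa)>\nu$. In case (a), $j(\lambda)=\lambda$. In case (b), $\theta'=\theta$ and $j(a)=a$.
\end{lemma}
\begin{proof}
To satisfy $T\cup S_0$ in $V_\theta$, interpret $c_x$ by $x$ and $d$ by the set of $\xi$ for which $c_\xi\in d$ belongs to $S_0$.

Now let $B\models T\cup S_\nu$. Up to isomorphism, $B$ expands $(V_{\theta'},\in)$ for a limit ordinal $\theta'$, and in case (b) we can take $\theta'=\theta$ and $c_a^B=a$. The map $j(x)=c_x^B$ is truth preserving. By induction it fixes each $\xi<\alpha$. The set $d^B$ contains $j[\nu]$ and has order type less than $j(\kappa)$, so $\nu<j(\kappa)$. In case (a), $j(\lambda)$ is the least ordinal into which $\lambda$ injects, which is $\lambda$.
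\end{proof}

Case (a) gives no control over $\theta'$. We get around this with a least counterexample, as in \cite[Lemma 2.3]{ABL}. Call a property of ordinals $\xi>\lambda$ \emph{local} if it is expressed by a formula with parameter $\lambda$ which is absolute to $V_\eta$ for every limit $\eta>\xi$.

\begin{lemma}\label{lem:local}
Let $\xi$ be the least ordinal above $\lambda$ with a given local property. Let $\theta,\theta'$ be limit ordinals, $\lambda,\xi\in D\subseteq V_\theta$, and let $j:D\to V_{\theta'}$ be truth preserving with $j(\lambda)=\lambda$. Then $j\res(D\cap V_\xi)$ is truth preserving from $V_\xi$ to $V_\xi$.
\end{lemma}
\begin{proof}
In $V_{\theta'}$, the ordinal $j(\xi)$ is the least one above $\lambda$ with the property. By locality this is true in $V$, so $j(\xi)=\xi$. Now apply $j$ to the statements ``$V_\xi\models\chi(x_1,\dots,x_m)$''.
\end{proof}

Lastly, we recall two standard ways of making embeddings fix parameters. For the second, cf.\ \cite[Lemmas 3.3 and 3.4]{BKW}.

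\begin{lemma}\label{lem:fix}\leavevmode
\begin{enumerate}
\item[(a)] Any finitely many ordinals are definable without parameters in a single $V_\zeta$ with $\zeta$ a limit ordinal.
\item[(b)] For $a\in V_\theta$, the set $M_{\theta,a}=V_\theta\cup\{V_\theta,\{V_\theta,a\}\}$ is transitive, and $V_\theta$ and $a$ are definable in it. So an elementary self-embedding of $M_{\theta,a}$ restricts to one of $V_\theta$ which fixes $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), let $\beta>0$ code the ordinals by G\"odel pairing, and let $\zeta=\omega\cdot\beta+\omega$. Then $V_\zeta$ recovers $\beta$ from its largest limit ordinal. For (b), $\{V_\theta,a\}$ is the only $\in$-maximal element of $M_{\theta,a}$, and its two members are distinguished by $a\in V_\theta$.
\end{proof}

\section{Rank-Berkeley cardinals and a cardinality quantifier}\label{sec:rank}
We follow the terminology of \cite{Moh,Osi}. A cardinal $\lambda$ is \emph{$\alpha$-proto rank-Berkeley} if each $V_\zeta$ with $\zeta>\lambda$ has an elementary self-embedding which fixes $\lambda$ and has critical point in $(\alpha,\lambda)$. It is \emph{rank-Berkeley} if this holds for all $\alpha<\lambda$.

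\begin{fact}[{Mohammd \cite[Proposition 4.8]{Moh}}]\label{fact:least}
The least $0$-proto rank-Berkeley cardinal is rank-Berkeley.
\end{fact}

\begin{theorem}\label{thm:rank}
The following are equivalent for a cardinal $\lambda$ and an infinite ordinal $\alpha<\lambda$.
\begin{enumerate}
\item For all $\zeta>\lambda$ there is an elementary $j:V_\zeta\to V_\zeta$ with $j(\lambda)=\lambda$ and $\alpha\leq\crit(j)<\lambda$.
\item $\cL^2_{\alpha\omega}(\El)$ is $[\mu,\mu]$-compact for some infinite cardinal $\mu<\lambda$.
\item For every ordinal definable logic $\cL$ there is a regular $\kappa\in[\alpha,\lambda)$ such that $\cL\res\kappa$ is $[\kappa,\kappa]$-compact.
\end{enumerate}
Thus $\lambda$ is $0$-proto rank-Berkeley iff (2) holds for $\alpha=\omega$, and rank-Berkeley iff (2) holds for all infinite $\alpha<\lambda$.
\end{theorem}
\begin{proof}
Assume (1), let $\cL$ be ordinal definable, and let $\theta>\lambda$ be correct. Apply (1) to a $V_\zeta$ in which $\theta$ and $p$ are definable. The embedding restricts to an elementary $j:V_\theta\to V_\theta$ fixing $p$ and $\lambda$, with critical point $\kappa\in[\alpha,\lambda)$. By Lemma \ref{lem:transfer}, $\cL\res\kappa$ is $[{<}j(\kappa),\kappa]$-compact. This gives (3). Applying (3) to $\cL^2_{\lambda\omega}(\El)$ gives (2).

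Assume (2), and suppose that $\xi>\lambda$ is least such that $V_\xi$ has no embedding as in (1). This property is local. Apply Lemma \ref{lem:test}(a) with $\theta=\xi+\omega$, $D=V_\theta$, and $\kappa=\nu=\mu$. We obtain an elementary $j:V_\theta\to V_{\theta'}$ with $j(\lambda)=\lambda$ and $\alpha\leq\crit(j)\leq\mu$. By Lemma \ref{lem:local}, $j\res V_\xi$ is an elementary self-embedding of $V_\xi$. This contradicts the choice of $\xi$.
\end{proof}

\begin{corollary}
There is a rank-Berkeley cardinal iff there are infinite cardinals $\mu<\lambda$ such that $\LL$ is $[\mu,\mu]$-compact. The least such $\lambda$ is the least rank-Berkeley cardinal. For this $\lambda$ and every ordinal definable logic $\cL$, the fragment $\cL\res\kappa$ is $[{<}\lambda,\kappa]$-compact for unboundedly many regular $\kappa<\lambda$.
\end{corollary}
\begin{proof}
The first two claims follow from Theorem \ref{thm:rank} and Fact \ref{fact:least}. For the last, take $j:V_\theta\to V_\theta$ as in the proof of the theorem, with critical point $\kappa$ as large below $\lambda$ as desired. Then $\lambda'=\sup_nj^n(\kappa)\leq\lambda$ is fixed by $j$. Suppose that $\lambda'$ is not $0$-proto rank-Berkeley. By correctness, the least $\zeta$ witnessing this is definable from $\lambda'$ in $V_\theta$. So $j(\zeta)=\zeta$, and $j\res V_\zeta$ contradicts the choice of $\zeta$. Hence $\lambda'=\lambda$ by minimality. Now apply Lemma \ref{lem:transfer} to each composite $j^n$.
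\end{proof}

Being isomorphic to a structure of a given rank type is expressed by an ordinal definable Lindstr\"om quantifier. A relation type is expressed by a quantifier with a set parameter. So the clauses on general logics, here and below, contain the corresponding compactness statements of \cite{Osi}.

\section{Berkeley cardinals and Lindstr\"om quantifiers}\label{sec:Berkeley}
\subsection{Berkeley cardinals}
A cardinal $\lambda$ is \emph{$\alpha$-proto Berkeley} if each transitive set containing $\lambda$ as an element has an elementary self-embedding with critical point in $(\alpha,\lambda)$. It is \emph{Berkeley} if this holds for all $\alpha<\lambda$. The least $0$-proto Berkeley cardinal is Berkeley \cite{BKW}.

\begin{theorem}\label{thm:Berkeley}
The following are equivalent for a cardinal $\lambda$ and an infinite ordinal $\alpha<\lambda$.
\begin{enumerate}
\item For each transitive $M\ni\lambda$ there is an elementary $j:M\to M$ with $\alpha\leq\crit(j)<\lambda$.
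\item For every Lindstr\"om quantifier $Q$, the logic $\cL_{\alpha\omega}(Q)$ is $[\mu,\mu]$-compact for some infinite cardinal $\mu<\lambda$.
\item For every logic $\cL$ there is a regular $\kappa\in[\alpha,\lambda)$ such that $\cL\res\kappa$ is $[\kappa,\kappa]$-compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $\theta>\lambda$ be correct. By Lemma \ref{lem:fix}(b) there is an elementary $j:V_\theta\to V_\theta$ fixing $p$ with critical point in $[\alpha,\lambda)$. Lemma \ref{lem:transfer} gives (3). Applying (3) to $\cL_{\lambda\omega}(Q)$ gives (2).

Assume (2), let $M\ni\lambda$ be transitive, and take a limit $\theta$ with $M\in V_\theta$. Choose $\mu$ for the quantifier $Q_{\theta,M}$. Lemma \ref{lem:test}(b) with $\kappa=\nu=\mu$ gives an elementary $j:V_\theta\to V_\theta$ with $j(M)=M$ and $\alpha\leq\crit(j)\leq\mu$. Then $j\res M$ is as required.
\end{proof}

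Replacing one compactness cardinal by a final segment of $\lambda$ adds exactly the regularity of $\lambda$. The forward direction is a bounded form of the arguments of Goldberg \cite[Section 2.2]{Gol} and Mohammd \cite[Proposition 5.1]{Moh}, who derive extendibility and Vop\v{e}nka properties from choiceless cardinals.

\begin{theorem}\label{thm:regular}
The following are equivalent for an uncountable cardinal $\lambda$.
\begin{enumerate}
\item $\lambda$ is regular and Berkeley.
\item For every Lindstr\"om quantifier $Q$ and every infinite $\alpha<\lambda$, the logic $\cL_{\alpha\omega}(Q)$ is $[{<}\lambda,\kappa]$-compact for some infinite cardinal $\kappa<\lambda$.
\item For every logic $\cL$ and every infinite $\alpha<\lambda$ there are a regular $\gamma\in[\alpha,\lambda)$ and an infinite cardinal $\kappa<\lambda$ such that $\cL\res\gamma$ is $[{<}\lambda,\kappa]$-compact.
\end{enumerate}
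\end{theorem}
\begin{proof}
Assume (1). As $\lambda$ is a limit of critical points, there is a regular $\gamma\in[\alpha,\lambda)$. Let $\theta>\lambda$ be correct. Let $E$ be the set of elementary $j:V_\theta\to V_\theta$ which fix $p$, $\lambda$, and all ordinals below $\gamma$. For $\xi<\lambda$ put
\[
g(\xi)=\sup\{j(\xi):j\in E\}\leq\lambda.
\]
We claim that $g(\xi)=\lambda$ for some $\xi<\lambda$. Otherwise, by regularity, the recursion $b_i=\sup\{g(b_l)+1:l<i\}$ defines a sequence $b=(b_i)_{i<\lambda}$ in $\lambda$. By Lemma \ref{lem:fix}(b), some $j\in E$ fixes $b$ and has a critical point $i<\lambda$. Then
\[
j(b_i)=b_{j(i)}>g(b_i)\geq j(b_i),
\]
which is absurd. Since $g$ is monotone, $g(\kappa)=\lambda$ for some infinite cardinal $\kappa<\lambda$. By Lemma \ref{lem:transfer}, $\cL\res\gamma$ is $[{<}j(\kappa),\kappa]$-compact for every $j\in E$ that moves $\kappa$. This proves (3), and (3) implies (2) as before.

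Assume (2). By Theorem \ref{thm:Berkeley}, $\lambda$ is Berkeley, and so it is a limit cardinal. Suppose that $f:\alpha\to\lambda$ is cofinal for some $\alpha<\lambda$. Let $\theta=\lambda+\omega$ and choose $\kappa$ for $\cL_{\alpha\omega}(Q_{\theta,f})$. Pick $i<\alpha$ and a cardinal $\nu<\lambda$ with $\kappa\leq f(i)\leq\nu$. Lemma \ref{lem:test}(b) gives $j$ fixing $f$ and $i$ with $j(\kappa)>\nu$. But $j(\kappa)\leq j(f(i))=f(i)\leq\nu$.
\end{proof}

\subsection{Club Berkeley cardinals}
An uncountable regular $\lambda$ is \emph{club Berkeley} if for every transitive $M\ni\lambda$, the critical points of elementary self-embeddings of $M$ meet every club in $\lambda$. The forward direction below adapts the proof in \cite{BKW} that such cardinals are totally Reinhardt.

\begin{theorem}\label{thm:club}
The following are equivalent for an uncountable cardinal $\lambda$.
\begin{enumerate}
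\item $\lambda$ is club Berkeley.
\item For every Lindstr\"om quantifier $Q$ there is an infinite cardinal $\kappa<\lambda$ such that $\cL_{\kappa\omega}(Q)$ is $[{<}\lambda,\kappa]$-compact.
\item For every logic $\cL$ and every club $C\subseteq\lambda$ there is an infinite regular $\kappa\in C$ such that $\cL\res\kappa$ is $[{<}\lambda,\kappa]$-compact.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). Let $\theta>\lambda$ be correct and let $E$ be the set of elementary $j:V_\theta\to V_\theta$ fixing $p$ and $\lambda$. For $\kappa\in C$ put
\[
h(\kappa)=\sup\{j(\kappa):j\in E\text{ and }\crit(j)=\kappa\}.
\]
Suppose that all values of $h$ are below $\lambda$. Then $C'=\{\beta\in C:h[C\cap\beta]\subseteq\beta\}$ is club. By Lemma \ref{lem:fix}(b), some $j\in E$ fixes $C'$ and has critical point $\kappa\in C'$. Then $\kappa<j(\kappa)\in C'$, so $h(\kappa)<j(\kappa)$, a contradiction. Hence $h(\kappa)=\lambda$ for some $\kappa\in C$, and Lemma \ref{lem:transfer} gives (3). Again (3) implies (2).

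Assume (2). Let $M\ni\lambda$ be transitive and $C\subseteq\lambda$ unbounded. Put $a=(M,C)$, take a limit $\theta$ with $a\in V_\theta$, and choose $\kappa$ for $Q_{\theta,a}$. By Lemma \ref{lem:test}(b), for each cardinal $\nu\in[\kappa,\lambda)$ there is an elementary $j:V_\theta\to V_\theta$ fixing $M$ and $C$ with $\crit(j)=\kappa$ and $j(\kappa)>\nu$. In particular, $\kappa$ is regular and is the critical point of a self-embedding of $M$.

We claim that $\kappa$ is a limit point of $C$. If not, there is $\beta<\kappa$ such that $\gamma=\min(C\setminus\beta)\geq\kappa$. Take $j$ for $\nu=|\gamma|$. As $j(\kappa)$ is a cardinal, $j(\kappa)>\gamma$. But $j$ fixes $C$ and $\beta$, so $j(\kappa)\leq j(\gamma)=\gamma$. This proves the claim.

If $\lambda$ were singular, we could take $C$ of order type $\cf(\lambda)$ with $\min C>\cf(\lambda)$. Such a set has no regular limit point. So $\lambda$ is regular. If $C$ is club, the claim gives $\kappa\in C$, which proves (1).
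\end{proof}

Recall from \cite{Osi} that a structure has \emph{relation type $(M,R)$} if its reduct to a designated binary symbol is isomorphic to $(M,R)$. A logic is \emph{$\mu$-chain compact} for this type if the union of an increasing $\mu$-sequence of theories has a model of this type whenever each member of the sequence has one.

\begin{corollary}\label{cor:sort}
Let $n$ be a natural number. An uncountable regular $\lambda$ is club Berkeley iff for every $(M,R)$, each club in $\lambda$ contains an infinite cardinal $\mu$ such that $\sln_{\mu\omega}$ is $\mu$-chain compact for relation type $(M,R)$.
\end{corollary}
\begin{proof}
Let $\lambda$ be club Berkeley. Extend $\sln_{\lambda\omega}$ by one sentence for each binary relation symbol, saying that the reduct to this symbol is isomorphic to $(M,R)$. Theorem \ref{thm:club}(3) gives a regular $\mu$ in the given club such that $\sln_{\mu\omega}$ is $[\mu,\mu]$-compact for models of this type. For regular $\mu$, this is equivalent to $\mu$-chain compactness for the type \cite[Lemma 4.4]{Osi}. The converse already holds for the weaker logic $\cL_{\mu\omega}$ \cite[Theorem 4.9]{Osi}.
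\end{proof}

\section{Exacting and ultraexacting cardinals}\label{sec:exacting}
In this section we assume ZFC and $\lambda=\beth_\lambda$. The cardinal $\lambda$ is \emph{exacting} if for each $\zeta>\lambda$ there are $X\prec V_\zeta$ with $V_\lambda\cup\{\lambda\}\subseteq X$ and an elementary $j:X\to V_\zeta$ with $j(\lambda)=\lambda$ and $j\res\lambda\neq\id$. It is \emph{ultraexacting} if one can also arrange $j\res V_\lambda\in X$.

\begin{fact}[{Aguilera, Bagaria, Goldberg, L\"ucke \cite[Theorem 3.1]{ABGL}}]\label{fact:ultra}
$\lambda$ is ultraexacting iff $(V_{\lambda+1},\in,A)$ has a non-trivial elementary self-embedding for each ordinal definable $A\subseteq V_{\lambda+1}$.
\end{fact}

\begin{definition}
A triple $(\tau,T,S)$ with $|S|<\lambda$ is \emph{small} if $|\tau|,|T|\leq\lambda$. It is \emph{definable} if $\tau\cup T\cup S\subseteq H_{\lambda^+}$ and the triple is ordinal definable from an element of $H_{\lambda^+}$. A compactness property holds \emph{for small theories}, or \emph{for definable theories}, if it has no counterexample of that kind.
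\end{definition}

Both classes of triples are definable from $\lambda$ and closed under shrinking $S$. This lets us extend compactness up to $\lambda$ without composing partial embeddings.

\begin{lemma}\label{lem:stretch}
Let $\cL$ be a logic, $\theta$ correct, and $V_\lambda\cup\{\lambda,p\}\subseteq D\subseteq V_\theta$. Let $j:D\to V_\theta$ be truth preserving, fixing $\lambda$ and $p$, with critical point $\kappa<\lambda$. Then $\kappa$ is regular and $j$ moves every ordinal in $[\kappa,\lambda)$. If $\cL\res\kappa$ is $[{<}j(\kappa),\kappa]$-compact for small theories, then it is $[{<}\lambda,\kappa]$-compact for small theories. The same holds for definable theories.
\end{lemma}
\begin{proof}
The map $j\res V_\lambda$ is an elementary self-embedding of $V_\lambda$, so $\kappa$ is regular. Put $\kappa_n=j^n(\kappa)$. By Kunen's theorem \cite{Kun}, no $V_{\eta+2}$ has a non-trivial elementary self-embedding. Hence $\sup_n\kappa_n=\lambda$. If $\kappa_n\leq\xi<\kappa_{n+1}$, then $j(\xi)\geq\kappa_{n+1}>\xi$.

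Consider the statement that $\cL\res\kappa_n$ is $[{<}\kappa_{n+1},\kappa_n]$-compact for the given class of theories. It holds for $n=0$. By correctness and preservation of truth, it passes from $n$ to $n+1$. Now let $(\tau,T,S)$ be in the class, with $T,S\subseteq\cL\res\kappa$ and with $T\cup S_0$ satisfiable for all $S_0\in\cP_\kappa S$. By induction on $n$, these statements show that $T\cup S_0$ is satisfiable for all $S_0\in\cP_{\kappa_n}S$. For large $n$ this includes $S_0=S$.
\end{proof}

\subsection{Small theories}
\begin{theorem}\label{thm:exacting}
The following are equivalent for $\lambda=\beth_\lambda$.
\begin{enumerate}
\item $\lambda$ is exacting.
\item For some infinite cardinal $\mu<\lambda$, the logic $\LL$ is $[\mu,\mu]$-compact for small theories.
\item For every ordinal definable logic $\cL$ there are unboundedly many regular $\kappa<\lambda$ such that $\cL\res\kappa$ is $[{<}\lambda,\kappa]$-compact for small theories.
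\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), let $\alpha<\lambda$, and let $\theta>\lambda$ be correct. Apply exactingness to a $V_\zeta$ in which $\theta$, $p$, and $\alpha$ are definable, and restrict to $V_\theta$. We get $X\prec V_\theta$ with $V_\lambda\cup\{\lambda,p\}\subseteq X$ and an elementary $j:X\to V_\theta$ fixing $\lambda$, $p$, and $\alpha$, with critical point $\kappa<\lambda$. By Lemma \ref{lem:stretch}, $\alpha<\kappa$.

Suppose that there is a small counterexample to the $[{<}j(\kappa),\kappa]$-compactness of $\cL\res\kappa$. Since $\kappa,j(\kappa),\lambda,p\in X$, there is one in $X$. Its components have size at most $\lambda$ and $\lambda+1\subseteq X$, so they are subsets of $X$. By elementarity, each of its sentences has a $\kappa$-presentation in $X$. So $(\dagger)$ holds, contrary to Lemma \ref{lem:transfer}. Now Lemma \ref{lem:stretch} gives (3), which implies (2).

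Assume (2), and suppose that $\xi>\lambda$ is the least ordinal at which the definition of exactingness fails. This property is local. Let $\theta=\xi+\omega$. Since $|V_\lambda|=\lambda$, there is $D\prec V_\theta$ of size $\lambda$ with $V_\lambda\cup\{\lambda,\xi\}\subseteq D$. The theories of Lemma \ref{lem:test}(a) for $\alpha=\omega$ and $\kappa=\nu=\mu$ are small. So there is a truth preserving $j:D\to V_{\theta'}$ with $j(\lambda)=\lambda$ and $j(\mu)>\mu$. We have $D\cap V_\xi\prec V_\xi$, and by Lemma \ref{lem:local}, $j$ embeds this substructure elementarily into $V_\xi$. This contradicts the choice of $\xi$.
\end{proof}

\subsection{Definable theories}
\begin{theorem}\label{thm:ultra}
The following are equivalent for $\lambda=\beth_\lambda$.
\begin{enumerate}
\item $\lambda$ is ultraexacting.
\item For some infinite cardinal $\mu<\lambda$, the logic $\LL$ is $[\mu,\mu]$-compact for ordinal definable $\tau,T,S\subseteq H_{\lambda^+}$.
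\item For every ordinal definable logic $\cL$ there are unboundedly many regular $\kappa<\lambda$ such that $\cL\res\kappa$ is $[{<}\lambda,\kappa]$-compact for definable theories.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and let $\alpha<\lambda$. By G\"odel pairing we may assume that $p$ also codes $\alpha$. Let $\theta>\lambda^+$ be correct. For $y\in V_{\lambda+1}$ and $i<\omega$, write $(y)_i=\{u:(i,u)\in y\}$. Let $A$ be the set of $y\in V_{\lambda+1}$ such that $(y)_0$ is the G\"odel number of a formula $\chi(v_0,\dots,v_m)$ with
\[
V_\theta\models\chi(p,(y)_1,\dots,(y)_m).
\]
Then $A$ is ordinal definable. Let $k$ be an embedding for $A$ as in Fact \ref{fact:ultra}. It fixes $\lambda$ and has a critical point $\kappa<\lambda$. As $k$ preserves $A$ and commutes with the maps $y\mapsto(y)_i$, we have
\[
V_\theta\models\chi(p,\vec x)\iff V_\theta\models\chi(p,k(\vec x))
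\]
for all $\chi$ and all tuples $\vec x$ from $V_{\lambda+1}$.

Let $D$ be the set of elements of $V_\theta$ which are definable there from $p$ and members of $V_{\lambda+1}$. Let $j$ send the element defined by $\chi(\cdot,p,\vec x)$ to the element defined by $\chi(\cdot,p,k(\vec x))$. By the equivalence above, $j:D\to V_\theta$ is well defined and truth preserving. It extends $k$ and fixes $p$. So it fixes $\alpha$, and $\alpha<\kappa$ by Lemma \ref{lem:stretch}. Moreover $H_{\lambda^+}\subseteq D$, because each element of $H_{\lambda^+}$ is obtained by a Mostowski collapse from a relation on a subset of $\lambda$.

Suppose that there is a definable counterexample to the $[{<}j(\kappa),\kappa]$-compactness of $\cL\res\kappa$, and that it is ordinal definable from $z\in H_{\lambda^+}$. Take the least such counterexample $(\tau,T,S)$ in the canonical well-order of the sets ordinal definable from $z$. By correctness, it is definable in $V_\theta$ from $z,\kappa,j(\kappa),\lambda$, and $p$. So its components are elements of $D$. They are also subsets of $H_{\lambda^+}\subseteq D$. In any $\kappa$-presentation, the map $\rho:\sigma\to\tau$ has size less than $\lambda$, and so belongs to $H_{\lambda^+}$. Thus $(\dagger)$ holds, contrary to Lemma \ref{lem:transfer}. Lemma \ref{lem:stretch} gives (3), which implies (2).

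\medskip

Assume (2). Call $\xi>\lambda+1$ \emph{bad} if no $k:V_{\lambda+1}\to V_{\lambda+1}$ with $k(\lambda)=\lambda$ and $k\res\lambda\neq\id$ is truth preserving from $V_\xi$ to $V_\xi$. This property is local. Suppose that $\xi$ is the least bad ordinal. Consider the theories of Lemma \ref{lem:test}(a) for
\[
\theta=\xi+\omega,\qquad D=V_{\lambda+1}\cup\{\xi\},\qquad\alpha=\omega,\qquad\kappa=\nu=\mu.
\]
If $n$ is the tag for constants, use the symbols $c_x=(n,(0,x))$ for $x\in V_{\lambda+1}$, $c_\xi=(n,(1,0))$, and $d=(n,(1,1))$. The vocabulary and both theories are then ordinal definable subsets of $H_{\lambda^+}$. By (2) there is a truth preserving $j:D\to V_{\theta'}$ with $j(\lambda)=\lambda$ and $j(\mu)>\mu$. It maps $V_{\lambda+1}$ into itself, so by Lemma \ref{lem:local}, $\xi$ is not bad. Hence there are no bad ordinals.

If (1) fails, let $A$ be the least ordinal definable set for which the embedding in Fact \ref{fact:ultra} does not exist. For correct $\xi$, the set $A$ is definable in $V_\xi$ from $\lambda$. A map witnessing that $\xi$ is not bad is then a non-trivial elementary self-embedding of $(V_{\lambda+1},\in,A)$. This is a contradiction.
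\end{proof}

Neither of the size bounds in Theorem \ref{thm:exacting}(3) can be raised. Part (b) below uses Woodin's proof of Kunen's theorem, as does \cite[Proposition 2.2]{ABL}.

\begin{proposition}\leavevmode
\begin{enumerate}
\item[(a)] $\LL$ is not $[\lambda,\lambda]$-compact for theories of size $\lambda$.
\item[(b)] For no infinite cardinal $\mu<\lambda$ is $\LL$ $[\mu,\mu]$-compact for theories of size at most $\lambda^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
If (a) failed, Lemma \ref{lem:test}(a) with $D=\lambda+1$ and $\kappa=\nu=\lambda$ would give both $j(\lambda)=\lambda$ and $j(\lambda)>\lambda$.

Suppose that (b) fails for $\mu$. Let $\delta=\lambda^+$ and take $D\prec V_{\delta+\omega}$ of size $\delta$ with $\delta+1\subseteq D$. Lemma \ref{lem:test}(a) gives a truth preserving $j$ on $D$ with $j(\lambda)=\lambda$ and critical point $\kappa\leq\mu$. Then $j(\delta)=\delta$. In $D$ there is a partition $\vec E=(E_i)_{i<\kappa}$ of $\{\beta<\delta:\cf(\beta)=\omega\}$ into stationary sets. The stationary set $j(\vec E)_\kappa$ contains some $\beta$ closed under $j$. As $D$ contains a cofinal $\omega$-sequence in $\beta$, we get $j(\beta)=\beta$. Take $i<\kappa$ with $\beta\in E_i$. Then $\beta$ lies in the disjoint sets $j(\vec E)_i$ and $j(\vec E)_\kappa$.
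\end{proof}

\section{Relation types with theory size restriction}\label{sec:choice}
We return to ZF. Restricting $\mu$-chain compactness to chains whose union has size $\lambda$ gives \emph{$(\mu,\lambda)$-chain compactness} \cite[Definition 7.1]{Osi}. Let $\mathrm B(\lambda)$ say that $\lambda$ is an uncountable cardinal and that for all $\alpha<\lambda$ and all $(M,R)$ there is an infinite cardinal $\mu\in(\alpha,\lambda)$ such that $\cL_{\mu\omega}$ is $(\mu,\lambda)$-chain compact for relation type $(M,R)$. This is the principle of \cite[Question 7.2]{Osi}, read with the size restriction that is introduced for that question.

A \emph{ladder system on $\lambda+1$} is a function $\ell$ which gives a cofinal sequence $(\ell(\delta,n))_{n<\omega}$ in each $\delta\leq\lambda$ of cofinality $\omega$. The idea of obtaining rigidity from ladders is due to Vop\v{e}nka, Pultr, and Hedrl\'in \cite{VPH}.

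\begin{theorem}
Let $\lambda$ be an infinite cardinal such that there is a ladder system on $\lambda+1$. Then there is $(M,R)$ such that for no infinite cardinal $\mu\leq\lambda$ is first-order logic $(\mu,\lambda)$-chain compact for relation type $(M,R)$. In particular, $\mathrm B(\lambda)$ refutes the axiom of choice.
\end{theorem}
\begin{proof}
Let $\ell$ be a ladder system. Let $M=M_{\lambda+\omega,(\lambda,\ell)}$ and let $R$ be the membership relation. For $\beta<\mu$, let $T_\beta$ consist of the theory of $(M,\in,\xi)_{\xi\leq\lambda}$, the sentence $d\in c_\mu$, and the sentences $c_\xi\in d$ for $\xi<\beta$. Interpreting $d$ by $\beta$ gives a model of $T_\beta$ of relation type $(M,R)$. The union of the chain has size $\lambda$.

Suppose that the union has a model of this type. As $\lambda$ and $\ell$ are definable in $M$, its constants give an increasing $j:\lambda+1\to\lambda+1$ with $j(\mu)>\mu$. Moreover, if $\delta\leq\lambda$ has cofinality $\omega$, then so does $j(\delta)$, and $j(\ell(\delta,n))=\ell(j(\delta),n)$.

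Let $\delta=\sup_nj^n(\mu)$. Then $\delta$ has cofinality $\omega$ and is closed under $j$, and $j$ moves every ordinal in $[\mu,\delta)$. We have $j(\delta)=\sup_nj(\ell(\delta,n))\leq\delta$, so $j(\delta)=\delta$. Hence $j$ fixes every $\ell(\delta,n)$. But one of these ordinals lies in $[\mu,\delta)$.
\end{proof}

Nevertheless, the size restriction does weaken the principle.

\begin{fact}[{Schlutzenberg \cite{Sch}}]\label{fact:Sch}
Assume $\mathrm{ZF}+V=L(V_\delta)$, where $\cf(\delta)>\omega$. Then $V_\delta$ has no non-trivial elementary self-embedding.
\end{fact}

\begin{theorem}
If $\lambda$ is Berkeley, then $L(V_{\lambda+1})$ satisfies $\mathrm B(\lambda)$ and has neither Berkeley nor rank-Berkeley cardinals.
\end{theorem}
\begin{proof}
Let $N=L(V_{\lambda+1})$, $\alpha<\lambda$, and $(M,R)\in N$. Take a correct $\theta$ and an elementary $j:V_\theta\to V_\theta$ fixing $(\lambda,M,R)$ with critical point $\mu\in(\alpha,\lambda)$.

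In $N$, let $\vec T=(T_\beta)_{\beta<\mu}$ be an increasing sequence of $\cL_{\mu\omega}$-theories with models of relation type $(M,R)$, whose union $T$ has size $\lambda$. At most $\lambda$ symbols occur in $T$. After a renaming in $N$, we may assume that the vocabulary $\tau$ is a subset of $V_\lambda$, with the designated symbol in $V_\omega$. Since $N$ is definable from $\lambda$, elementarity gives $B\in N$ which in $N$ has relation type $(M,R)$ and satisfies $j(\vec T)_\mu\supseteq j[T]$. Now $j\res\tau\subseteq V_\lambda$ belongs to $N$, and hence so does $B^{j\res\tau}$. This structure has the same relation type. It satisfies $T$ by the proof of $(\ast)$, and satisfaction for $\cL_{\mu\omega}$ is absolute. So $N\models\mathrm B(\lambda)$.

There are arbitrarily large $\delta>\lambda$ of cofinality $\mu$. Fact \ref{fact:Sch} applies in $N$ to each of them, which gives the second claim.
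\end{proof}

\section{Topological compactness}\label{sec:top}
A space is \emph{$[\mu,\mu]$-compact} if closed sets $Z_i$, for $i<\mu$, have a common point whenever $\bigcap_{i\in B}Z_i\neq\emptyset$ for all $B\in\cP_\mu\mu$. The topological characterisations in \cite[Section 6]{Osi} use spaces of structures modulo logical equivalence, one for each vocabulary. For the least Berkeley cardinal, simpler spaces suffice. Given a set $M$ and a colouring $F:M\times M\to n$ with $n<\omega$, let
\[
Y_F=\{F\circ(f\times f): f\in M^M\}\subseteq n^{M\times M},
\]
with the topology induced by the product topology.

\begin{theorem}[ZF]
An uncountable cardinal $\lambda$ is $0$-proto Berkeley iff each space $Y_F$ is $[\mu,\mu]$-compact for some infinite cardinal $\mu<\lambda$.
\end{theorem}
\begin{proof}
Let $\lambda$ be $0$-proto Berkeley. Take a limit $\theta>\lambda$ and an elementary $j:V_\theta\to V_\theta$ fixing $(M,F)$ with critical point $\mu<\lambda$. Let $(Z_i)_{i<\mu}$ be closed subsets of $Y_F$, any fewer than $\mu$ of which meet. Since $\mu<j(\mu)$, elementarity gives $G\in\bigcap_{i<\mu}j(Z_i)\subseteq Y_F$. The function $G'(x,y)=G(j(x),j(y))$ also lies in $Y_F$. If $G'\notin Z_i$, then some finite $s\subseteq G'$ has no extension in $Z_i$. So $j(s)$ has no extension in $j(Z_i)$, although $j(s)\subseteq G$. Hence $G'\in\bigcap_{i<\mu}Z_i$.

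For the converse, let $N\ni\lambda$ be transitive, and let $M=V_\theta\ni N$ with $\theta$ a limit. Let $F(x,y)$ record which of the following statements are true:
\begin{itemize}
\item $x\in y$;\quad $x=N$;\quad $x=\emptyset$;\quad $y=x\cup\{x\}$;
\item $y$ is an ordered pair with first entry $x$;
\item $y$ is an ordered pair with second entry $x$;
\item $x$ is the G\"odel number of a formula $\chi(v)$ with $V_\theta\models\chi(y)$.
\end{itemize}
A map $j:M\to M$ with $F\circ(j\times j)=F$ fixes $N$ and the natural numbers, commutes with pairing, and preserves formulas in one variable. So it is elementary.

Let $I=M\cup\{e\}$ for a new point $e$. As $\omega\subseteq M$, there is a bijection between $I$ and $M$. So $Y=\{F\circ(f\times f):f\in M^I\}$ is homeomorphic to $Y_F$, and is $[\mu,\mu]$-compact for some infinite cardinal $\mu<\lambda$. Put $u=\cP_\mu\mu$. For $i<\mu$, let $Z_i$ be the closed set of those $G\in Y$ which extend $F$ and record the membership statement as true at $(i,e)$ and at $(e,u)$. For $B\in u$, the map $\id_M\cup\{(e,B)\}$ gives a point of $\bigcap_{i\in B}Z_i$. Hence some $f\in M^I$ gives a point of $\bigcap_{i<\mu}Z_i$. Then $j=f\res M$ is elementary and $j[\mu]\subseteq f(e)\in j(u)$. It follows that $j(\mu)>\mu$. So $j\res N$ is an elementary self-embedding of $N$ with critical point below $\lambda$.
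\end{proof}

\section{Open questions}
The following part of \cite[Question 7.2]{Osi} remains open.

\begin{question}
What is the consistency strength of $\mathrm{ZF}+\exists\lambda\,\mathrm B(\lambda)$? Is this theory consistent relative to $\mathrm{ZFC}+\mathrm{I0}$?
\end{question}

Our proofs need second-order quantifiers only for Magidor's $\Phi$.

\begin{question}
Does Theorem \ref{thm:exacting} remain true if $\LL$ is replaced by first-order logic with $\El$ and H\"artig's equicardinality quantifier?
\end{question}

\end{document}
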